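\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Ball}{Ball}

\begin{document}
\title[The F.\ and M.\ Riesz theorem without expectations]
{The F.\ and M.\ Riesz theorem without conditional expectations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the noncommutative F.\ and M.\ Riesz and Gleason-Whitney theorems from subdiagonal algebras to weak* closed subalgebras $A$ of a von Neumann algebra $M$ for which no trace, character or conditional expectation is given. If $M$ has separable predual, the F.\ and M.\ Riesz theorem fails exactly when some weak* continuous representation of $A$ on a separable Hilbert space has $2^{\mathfrak c}$ completely positive extensions. Thus it holds for every logmodular $A$. For arbitrary $M$, both theorems hold if $(1+p)A+A^*$ is weak* dense for each projection $p$. An algebra with factorization therefore has the Gleason-Whitney property if and only if $A+A^*$ is weak* dense, and we show that this is automatic in the separable case. Commutative examples show that separability cannot be dropped from the result on logmodular algebras, and that density of $A+A^*$ alone is not enough.
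\end{abstract}

\maketitle

\section{Introduction}

The abstract theory of Hardy spaces is built on two kinds of hypothesis. One says that the algebra is large: it is Dirichlet, or logmodular \cite{Ho}, or its representing measures are unique \cite{Lu}. The other supplies a base point. Classically this is a multiplicative measure, and for Arveson's subdiagonal algebras \cite{Ar} it is a multiplicative conditional expectation. For the inclusion $H^\infty\subset L^\infty$, the conclusions of the F.\ and M.\ Riesz theorem and of the Gleason-Whitney theorem \cite{GW} can be phrased without a base point. Our purpose is to remove it from their hypotheses too.

Throughout, $A$ is a weak* closed subalgebra of a von Neumann algebra $M$, containing the identity. Following Blecher and Labuschagne \cite{BL07}, we write $A^*$ for the set of adjoints, $X^\star$ for a Banach dual, and $M_\star$ for the predual. The normal and singular parts of $\mu\in M^\star$ are $\mu_{\rm n}$ and $\mu_{\rm s}$. As in \cite{Ue}, $A$ is an {\em F.\ and M.\ Riesz algebra} if $\mu_{\rm n}$ and $\mu_{\rm s}$ annihilate $A$ whenever $\mu$ does. The algebra $A$ has {\em factorization} if each positive invertible element of $M$ equals $a^*a$ for some $a$ invertible in $A$. It is {\em logmodular} if each such element is a norm limit of these products. A {\em normal representation} of $A$ is a weak* continuous, unital, completely contractive homomorphism $A\to B(K)$. We say that $A$ has {\em Lumer's property} if each normal representation has only one completely positive extension to $M$. This is the axiom proposed in \cite[Section 2]{BL07}, except that we impose it only on normal representations. Logmodular algebras satisfy it \cite{BL03}.

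Our main result, Theorem \ref{main}, is that $A$ is an F.\ and M.\ Riesz algebra in each of the following cases:
\begin{enumerate}
\item[(a)] $M_\star$ is separable and $A$ has Lumer's property;
\item[(b)] $M$ is arbitrary and $(1+p)A+A^*$ is weak* dense in $M$ for every projection $p\in M$.
\end{enumerate}
Case (a) comes from a necessary and sufficient condition, Theorem \ref{dich}. Case (b) includes every algebra with factorization for which $A+A^*$ is weak* dense, and in particular all finite maximal subdiagonal algebras.

Section 2 contains the results on extensions that we need, and Section 3 the main theorem. In Section 4 we obtain the Gleason-Whitney theorem. We also show there that if $M_\star$ is separable then factorization alone makes $A+A^*$ weak* dense; for tracial subalgebras this implication is in \cite{BL06}. Section 5 disproves the two most natural strengthenings of the main theorem: (a) fails without separability, even for algebras with factorization, and in (b) it is not enough to take $p=0$. It also gives a logmodular algebra to which (a) applies although $A+A^*$ is not weak* dense. We leave undecided whether logmodularity and weak* density of $A+A^*$ together suffice when $M_\star$ is not separable.

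The noncommutative history of the subject begins with Exel's theorem for $C^*$-algebras \cite{Ex}. Blecher and Labuschagne \cite{BL07} proved the F.\ and M.\ Riesz and Gleason-Whitney theorems for finite maximal subdiagonal algebras with finite dimensional diagonal. Ueda \cite{Ue} showed that, in the form stated above, they hold for any diagonal. Blecher and Labuschagne then treated maximal subdiagonal algebras in $\sigma$-finite von Neumann algebras \cite{BL18}, and passed by approximation to semi-$\sigma$-finite and `Riesz approximable' algebras \cite{BL23}. The proofs for subdiagonal algebras use the expectation in an essential way, through its kernel or through the Hilbert transform. For general operator algebras, Clou\^atre and Hartz \cite{CH} and Blecher and Clou\^atre \cite{BC} relate the F.\ and M.\ Riesz property to projections in the bidual and to a Forelli property, and \cite{CH} shows that it fails for many familiar inclusions. Logmodular subalgebras of von Neumann algebras, with no expectation assumed, were studied from a different angle by Bhat and Kumar \cite{BK}.

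\section{Some results on extensions of representations}

We will twice use the following fact. If $c$ belongs to a norm closed unital operator algebra $B$, and $\re c\geq k$ with $k$ positive and invertible, then
\begin{equation}\label{res}
c^{-1}\in B\qquad\text{and}\qquad \|k^{1/2}c^{-1}k^{1/2}\|\leq 1 .
\end{equation}
Indeed $\|1-\lambda c\|<1$ for small $\lambda>0$, and $\re(k^{-1/2}ck^{-1/2})\geq 1$.

The first lemma adapts the Krein-Smulian argument of Hoffman and Rossi \cite{HR}. See \cite{BFZ} for an earlier noncommutative version of their theorem. What matters for us is that the error in (ii) factors through $\rho$ and is small in the norm of $R_\star$.

\begin{lemma}\label{HRl}
Let $B$ be a weak* closed unital subalgebra of a von Neumann algebra $N$, and let $\rho$ be a weak* continuous unital homomorphism from $B$ into a von Neumann algebra $R$. Let ${\mathcal C}$ be the norm closure in $N_{\rm sa}\oplus R$ of the convex cone $\{(x,\rho(a)):a\in B,\ x\leq\re a\}$, and put
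$${\mathcal P}=\{(\omega,\sigma)\in N_\star^+\times R_\star:\ \omega=\sigma\circ\rho\text{ on }B\}.$$
\begin{enumerate}
\item[(i)] A pair $(x,y)$ lies in ${\mathcal C}$ if and only if $\omega(x)\leq\re\sigma(y)$ for all $(\omega,\sigma)\in{\mathcal P}$.
\item[(ii)] Let $\varphi\in N^\star$ be positive, let $\theta\in R_\star$, and suppose that $\varphi=\theta\circ\rho$ on $B$. Given a finite set $F\subset N$ and $\eps>0$, there is $(\omega,\sigma)\in{\mathcal P}$ with $\|\sigma-\theta\|<\eps$ and $|\omega(x)-\varphi(x)|<\eps$ for $x\in F$.
\end{enumerate}
\end{lemma}

\begin{proof}
We first show that ${\mathcal C}$ is weak* closed. By the Krein-Smulian theorem we need only consider a weak* limit $(x,y)$ of a bounded net in ${\mathcal C}$. By convexity, $(x,y)$ is the strong* limit of a net $(x_i,\rho(a_i))$ with $x_i\leq\re a_i$ and $\|x_i\|,\|\rho(a_i)\|\leq r$, for some $r>0$. There is no bound on $\|a_i\|$.

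Fix $0<t<1/(2r)$. By (\ref{res}), the element $g_i=(1+ta_i)^{-1}$ lies in $B$, has norm at most $2$, and satisfies
$$\re g_i\leq(1+tx_i)^{-1},\qquad \rho(g_i)=(1+t\rho(a_i))^{-1}.$$
Both right hand sides converge strongly. So a weak* cluster point $g\in B$ of $(g_i)$ satisfies $\re g\leq(1+tx)^{-1}$ and $\rho(g)=(1+ty)^{-1}$. The element $a=(1-g)/t$ shows that
$$\big(x(1+tx)^{-1},\,y(1+ty)^{-1}\big)\in{\mathcal C}.$$
Letting $t\to0$ gives $(x,y)\in{\mathcal C}$.

The weak* continuous real functionals on $N_{\rm sa}\oplus R$ are the maps $(x,y)\mapsto\omega(x)-\re\sigma(y)$, with $\omega\in N_\star$ selfadjoint and $\sigma\in R_\star$. Such a map is nonpositive on ${\mathcal C}$ exactly when $(\omega,\sigma)\in{\mathcal P}$. Thus (i) is the bipolar theorem.

In (ii) we may assume that $F\subset N_{\rm sa}$. If the assertion fails, separate $(\varphi|_F,\theta)$ from the cone $\{(\omega|_F,\sigma):(\omega,\sigma)\in{\mathcal P}\}$ in the Banach space $\R^F\oplus R_\star$. This yields $x\in N_{\rm sa}$ and $y\in R$ with $\varphi(x)>\re\theta(y)$, while $\omega(x)\leq\re\sigma(y)$ on ${\mathcal P}$. By (i), $(x,y)\in{\mathcal C}$. But the hypothesis on $\varphi$ gives $\varphi(x)\leq\re\theta(y)$ throughout ${\mathcal C}$, a contradiction.
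\end{proof}

The next lemma is a relative of Forelli's lemma. Compare \cite{BC}, and the projections attached to characters in \cite{CH}.

\begin{lemma}\label{supp}
Let $J$ be a weak* closed subalgebra of a von Neumann algebra $N$. Let $e$ be the supremum of the supports of the normal positive functionals annihilating $J$. Then $1-e\in J$.
\end{lemma}

\begin{proof}
If $1\in J$ then $e=0$. Otherwise apply Lemma \ref{HRl}(i) to $B=\C1+J$ and the character with kernel $J$. We get $(m(1-e),0)\in{\mathcal C}$ for all $m\geq2$. Hence there is $a_m\in J$ with
$$\re(1+a_m)\geq k_m:=(1-\tfrac1m)1+m(1-e).$$
By (\ref{res}), the element $(1+a_m)^{-1}$ of $1+J$ equals $k_m^{-1/2}v_mk_m^{-1/2}$ for a contraction $v_m$. Since $k_m^{-1/2}\to e$ in norm, a weak* cluster point $g\in1+J$ is a contraction with $g=ege$.

If $\omega$ is a normal state annihilating $J$ then $\omega(g)=1$, so $\omega((1-g)^*(1-g))=0$. Thus $1-g$ vanishes on the support of $\omega$. It follows that $ge=e$, and so $e=g\in1+J$.
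\end{proof}

Call $\mu\in M^\star$ {\em Henkin} if its restriction to $A$ is weak* continuous. Since $A$ is weak* closed, $M_\star/A_\perp$ embeds isometrically in $A^\star$. So the space $A^\perp+M_\star$ of Henkin functionals is norm closed. Let $z$ be the central projection of $M^{\star\star}$ with $\mu_{\rm n}=\mu(z\,\cdot\,)$ for all $\mu$ (see \cite[III.2.14]{Ta}). Then
$$I=(A^\perp+M_\star)^\perp=A^{\perp\perp}\cap(1-z)M^{\star\star}$$
is a weak* closed ideal of $A^{\perp\perp}$, and a functional is Henkin exactly when it annihilates $I$. The equivalence of (i) and (ii) below is known; see \cite{CH}.

\begin{lemma}\label{crit}
The following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is an F.\ and M.\ Riesz algebra.
\item[(ii)] $z\in A^{\perp\perp}$.
\item[(iii)] Every Henkin state is normal.
\item[(iv)] There is no singular Henkin state.
\end{enumerate}
\end{lemma}

\begin{proof}
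Under (i), the singular part of a Henkin functional annihilates $A$, and in particular vanishes at $1$. This gives (iii). The singular part of a Henkin state is positive and Henkin, so (iii) and (iv) are equivalent. Under (iii), the states annihilating $I$ are precisely the normal states of $M$, whose supports in $M^{\star\star}$ have supremum $z$. Lemma \ref{supp} gives $1-z\in I$, and hence (ii). Finally, if (ii) holds and $\mu\in A^\perp$, then $\mu_{\rm n}(a)=\mu(za)=0$ for $a\in A$.
\end{proof}

If $\psi$ is a singular state, every nonzero projection dominates a nonzero projection on which $\psi$ vanishes \cite[III.3.8]{Ta}. Hence there are orthogonal projections $(q_\lambda)_{\lambda\in\Lambda}$ with sum $1$ and $\psi(q_\lambda)=0$. We write $q_G=\sum_{\lambda\in G}q_\lambda$.

\begin{lemma}\label{hump}
Let $\psi$ be a Henkin state which vanishes on each member of an orthogonal family of projections $(q_\lambda)_{\lambda\in\Lambda}$ with sum $1$. Given a finite set $F\subset\Lambda$ and $\eps>0$, there are a finite set $G\subset\Lambda\setminus F$ and a normal state $\omega$ with $\omega(q_G)=1$ and $\|(\omega-\psi)|_A\|<\eps$.
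\end{lemma}

\begin{proof}
Let ${\mathcal S}$ be the convex set of normal states with $\omega(q_G)=1$ for some finite $G\subset\Lambda\setminus F$. It is norm dense in the normal states of $(1-q_F)M(1-q_F)$, and hence weak* dense in all states of this corner. One of these is $\psi$. So $\psi|_A$, which belongs to $M_\star/A_\perp$, lies in the weak closure of ${\mathcal S}|_A$ in that space. By Mazur's theorem it lies in the norm closure.
\end{proof}

We can now show that a single singular Henkin state destroys uniqueness of extensions in a drastic way.

\begin{theorem}\label{many}
Suppose that $M_\star$ is separable and that $A$ is not an F.\ and M.\ Riesz algebra. Then there are a normal representation $\rho$ of $A$ on $\ell^2$, and orthogonal projections $f_1,f_2,\ldots$ in $M$, with the following property. For every free ultrafilter $\U$ on $\N$, $\rho$ has a completely positive extension $\Psi_\U$ to $M$ such that
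$$\Psi_\U\Big(\sum_{m\in U}f_m\Big)=1,\qquad U\in\U .$$
In particular, $\rho$ has $2^{\mathfrak c}$ distinct completely positive extensions.
\end{theorem}

\begin{proof}
By Lemma \ref{crit} there is a singular Henkin state $\varphi$. Let $(\pi,H,\xi)$ be its GNS representation, extended normally to $M^{\star\star}$, so that $\pi(z)=0$. The spaces $H_1=\overline{\pi(A)\xi}$ and $H_2=\overline{\pi(I)\xi}$ are invariant for $\pi(A)$, and $\pi(I)H_1\subset H_2\subset H_1$. Put $K=H_1\ominus H_2$. Then $\xi\in K$, because $\varphi$ annihilates $I$.

Let $\Psi:M\to B(K)$ be the compression of $\pi$. As $K$ is semi-invariant, $\rho=\Psi|_A$ is a unital completely contractive homomorphism. For $\theta\in B(K)_\star$ the functional $\theta\circ\Psi$ is singular. It also annihilates $I$, and so is Henkin. Thus $\rho$ is weak* continuous. Since $\Ball(A)$ is weak* separable and $K=\overline{\rho(A)\xi}$, the space $K$ is separable. Passing to a countably infinite multiple of $\Psi$, we may take $K=\ell^2$, with basis $(\xi_i)$ and matrix units $(e_{ij})$. Composing $\Psi$ with a faithful normal state of $B(K)$ gives a singular state. So there are orthogonal projections $(q_\lambda)$ in $M$ with sum $1$ and $\Psi(q_\lambda)=0$.

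For $m\in\N$ define a state on $M_m(M)$ by
$$\psi_m([x_{ij}])=\frac1m\sum_{i,j\leq m}\langle\Psi(x_{ij})\xi_j,\xi_i\rangle .$$
It is weak* continuous on $M_m(A)$ and vanishes on each $q_\lambda\otimes1$. Apply Lemma \ref{hump} to the inclusions $M_m(A)\subset M_m(M)$ in turn. We obtain disjoint finite sets $G_m$ and normal states $\omega_m$ on $M_m(M)$ such that, with $f_m=q_{G_m}$,
$$\omega_m(f_m\otimes1)=1,\qquad\|(\omega_m-\psi_m)|_{M_m(A)}\|<m^{-3}.$$
Positive functionals on $M_m(M)$ correspond to completely positive maps $M\to M_m$ \cite[Theorem 6.1]{Pa}. Accordingly
$$\Psi_m(x)=m\sum_{i,j\leq m}\omega_m(x\otimes e_{ij})\,e_{ij}$$
is a completely positive map from $M$ to $B(K)$, and $\Psi_m(1-f_m)=0$. If $P_m=\sum_{i\leq m}e_{ii}$, then comparing entries gives
$$\|\Psi_m(a)-P_m\rho(a)P_m\|\leq\|a\|/m,\qquad a\in A.$$
In particular $\|\Psi_m\|=\|\Psi_m(1)\|\leq2$.

Let $\Psi_\U(x)$ be the weak* limit of $\Psi_m(x)$ along $\U$. Then $\Psi_\U$ is completely positive and extends $\rho$. If $U\in\U$ and $f=\sum_{m\in U}f_m$, then $\Psi_m(1-f)=0$ for all $m\in U$, whence $\Psi_\U(f)=1$. Distinct ultrafilters contain disjoint sets, and so give distinct extensions.
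\end{proof}

\section{An F.\ and M.\ Riesz theorem without a base point}

In the separable case we now have a complete description.

\begin{theorem}\label{dich}
If $M_\star$ is separable, the following are equivalent:
\begin{enumerate}
\item[(i)] $A$ is an F.\ and M.\ Riesz algebra.
\item[(ii)] Every completely positive extension to $M$ of a normal representation of $A$ is normal.
\item[(iii)] Every normal representation of $A$ on a separable Hilbert space has fewer than $2^{\mathfrak c}$ completely positive extensions to $M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Composing such an extension with a normal state gives a Henkin state, so (i) implies (ii) by Lemma \ref{crit}. There are at most ${\mathfrak c}$ bounded maps between two separable preduals, so (ii) implies (iii). Theorem \ref{many} shows that (iii) implies (i).
\end{proof}

For arbitrary $M$ we need two more lemmas. The first starts from three disjointly supported extensions, which may be singular, and produces a {\em normal} annihilating functional. Two of the extensions give an approximate annihilator, and the third lets us correct the error exactly.

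\begin{lemma}\label{three}
Let $\rho:A\to B(K)$ be a normal representation, with $K\neq(0)$. Suppose that $p_1,p_2,p_3\in M$ are orthogonal projections, and that $\rho$ has completely positive extensions $\Psi_j$ with $\Psi_j(p_j)=1$ for $j=1,2,3$. Then $(1+p_3)A+A^*$ is not weak* dense in $M$.
\end{lemma}

\begin{proof}
Put $s=(1+p_3)^{1/2}$, $s_1=s_2=1$ and $s_3=\sqrt2$. Since $\Psi_j(x)=\Psi_j(p_jxp_j)$, we have
\begin{equation}\label{scal}
\Psi_j(s^{\pm1}x)=\Psi_j(xs^{\pm1})=s_j^{\pm1}\Psi_j(x),\qquad x\in M.
\end{equation}
Let $\Gamma$ be the closed subspace of $M_\star\oplus B(K)_\star\oplus B(K)_\star$, with the maximum norm, consisting of the triples $(h,\sigma,\sigma')$ such that
$$h(sa)=\sigma(\rho(a)),\qquad h(s^{-1}a^*)=\sigma'(\rho(a)^*),\qquad a\in A.$$
As $(1+p_3)A+A^*=s(sA+s^{-1}A^*)$, it suffices to find $(h,0,0)\in\Gamma$ with $h\neq0$.

We claim that for $\theta\in B(K)_\star$, $j\in\{1,2,3\}$ and $\eps>0$, there is $(h,\sigma,\sigma')\in\Gamma$ with
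\begin{equation}\label{claim}
\begin{gathered}
\|h\|\leq2\|\theta\|+\eps,\qquad|h(p_1)-\theta(\Psi_j(p_1))|<\eps,\\
\|\sigma-s_j\theta\|<\eps,\qquad\|\sigma'-s_j^{-1}\theta\|<\eps .
\end{gathered}
\end{equation}
Write $\theta=\sum_i\langle\,\cdot\,\xi_i,\eta_i\rangle$ with $\sum\|\xi_i\|^2=\sum\|\eta_i\|^2=\|\theta\|$. The vectors $\eta_i\oplus\xi_i$ define a positive normal functional $\Theta$ on $M_2(B(K))$ with $\Theta(1)=2\|\theta\|$ and $\Theta(y\otimes e_{12})=\theta(y)$. Let $S={\rm diag}(s,1)$ and $S_j={\rm diag}(s_j,1)$. On the weak* closed algebra $B=SM_2(A)S^{-1}$ define a weak* continuous unital homomorphism by $\tilde\rho(STS^{-1})=\rho^{(2)}(T)$. By (\ref{scal}), the positive functional $\Theta\circ\Psi_j^{(2)}$ agrees on $B$ with $\Theta_j\circ\tilde\rho$, where $\Theta_j=\Theta(S_j\,\cdot\,S_j^{-1})$.

Lemma \ref{HRl}(ii) gives a positive normal functional $\omega$ on $M_2(M)$ and a normal functional $\Sigma$ on $M_2(B(K))$, with $\omega=\Sigma\circ\tilde\rho$ on $B$ and $\|\Sigma-\Theta_j\|<\eps$. We may also require that $\omega$ be within $\eps$ of $\Theta\circ\Psi_j^{(2)}$ at $1$ and at $p_1\otimes e_{12}$. Put
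$$h(x)=\omega(x\otimes e_{12}),\quad\sigma(y)=\Sigma(y\otimes e_{12}),\quad\sigma'(y)=\overline{\Sigma(y^*\otimes e_{21})}.$$
Evaluating the selfadjoint functional $\omega$ at the elements $sa\otimes e_{12}$ and $as^{-1}\otimes e_{21}$ of $B$ shows that $(h,\sigma,\sigma')\in\Gamma$. The estimates (\ref{claim}) follow from $\|h\|\leq\omega(1)$ and
$$\Theta_j(y\otimes e_{12})=s_j\theta(y),\qquad\overline{\Theta_j(y^*\otimes e_{21})}=s_j^{-1}\theta(y).$$

Now let $Q:\Gamma\to B(K)_\star\oplus B(K)_\star$ be the map $(h,\sigma,\sigma')\mapsto(\sigma,\sigma')$. Any pair in the target can be written as
$$(\alpha,\beta)=(\theta_1,\theta_1)+(s_3\theta_3,s_3^{-1}\theta_3),\qquad\theta_1=2\beta-\alpha,\quad\theta_3=\sqrt2(\alpha-\beta).$$
By (\ref{claim}) with $j=1,3$, the closure of the image under $Q$ of some ball contains the unit ball. The successive approximation step of the open mapping theorem then gives a constant $C$ such that every pair $w$ has a preimage of norm at most $C\|w\|$.

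Finally take $\theta$ to be a state, apply (\ref{claim}) with $j=1$ and $j=2$, and subtract. Since $\Psi_1(p_1)=1$ and $\Psi_2(p_1)=0$, we get $\gamma=(h_0,\sigma_0,\sigma_0')\in\Gamma$ with $|h_0(p_1)|>1-2\eps$ and $\|Q\gamma\|<2\eps$. Subtract from $\gamma$ a preimage of $Q\gamma$ of norm at most $2C\eps$. The result is $(h,0,0)\in\Gamma$ with $|h(p_1)|>1-2\eps-2C\eps$, which is positive for small $\eps$.
\end{proof}

\begin{lemma}\label{sep}
Suppose that $A$ is not an F.\ and M.\ Riesz algebra. Then there are a von Neumann algebra $N$ with separable predual, a weak* closed unital subalgebra $B\subset N$, a von Neumann subalgebra $M_1\subset M$, and a normal unital completely positive map $E:M\to N$, such that:
\begin{enumerate}
\item[(i)] $E|_{M_1}$ is a $*$-homomorphism onto $N$, and $E(yx)=E(y)E(x)$ for $y\in M_1$ and $x\in M$;
\item[(ii)] $E(A)\subset B$, and $B$ is not an F.\ and M.\ Riesz algebra in $N$.
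\end{enumerate}
\end{lemma}

\begin{proof}
Take a singular Henkin state, and $\theta\in M_\star$ agreeing with it on $A$. Lemma \ref{hump} gives normal states $\omega_m$ and orthogonal projections $f_m$ with $\omega_m(f_m)=1$ and $\|(\omega_m-\theta)|_A\|\to0$. Choose $\gamma_m\in M_\star$ with $\|\gamma_m\|\to0$ and $\omega_m=\theta+\gamma_m$ on $A$.

Let $M$ act on $H$. Write each of $\theta,\omega_m,\gamma_m$ as a series of vector functionals, and let $H_1$ be a separable closed subspace containing all the vectors used. Let $C_1=C^*(1,f_1,f_2,\ldots)$. Suppose that a separable closed subspace $H_k$ and a separable $C^*$-algebra $C_k\subset M$ have been chosen, and let $E_k$ be compression to $H_k$. The ball of $B(H_k)$ is compact and metrizable in the weak* topology. So there is a separable $C^*$-algebra $C_{k+1}$, with $C_k\subset C_{k+1}\subset M$, such that
$$E_k(\Ball(X\cap C_{k+1}))\text{ is weak* dense in }E_k(\Ball(X))\quad\text{for }X=A,\ M.$$
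Let $H_{k+1}$ be the closed span of $C_{k+1}H_k$.

Let $L$ be the closure of $\bigcup H_k$, let $M_1$ be the weak* closure of $\bigcup C_k$, and let $E$ be compression to $L$. The separable space $L$ reduces $M_1$. Thus $N=E(M_1)$ is a von Neumann algebra with separable predual, and the weak* closure $B$ of $E(A\cap M_1)$ is a unital subalgebra. Weak* convergence of contractions on $L$ can be tested on vectors from $\bigcup H_k$. Hence the construction gives $E(A)\subset B$ and $E(M)\subset N$, and (i) follows.

By the choice of $H_1$, our functionals have the form $\tilde\theta\circ E$, $\tilde\omega_m\circ E$ and $\tilde\gamma_m\circ E$, with $\tilde\theta,\tilde\omega_m,\tilde\gamma_m\in N_\star$. By (i), the $\tilde\omega_m$ are states and $\|\tilde\gamma_m\|\to0$. Also $\tilde\omega_m=\tilde\theta+\tilde\gamma_m$ on $B$. A weak* cluster point of $(\tilde\omega_m)$ in $N^\star$ is therefore a state agreeing with $\tilde\theta$ on $B$. It takes the value $1$ on all the projections $\sum_{m\geq k}E(f_m)$, which decrease to $0$, and so it is not normal. Now apply Lemma \ref{crit}.
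\end{proof}

\begin{theorem}\label{main}
Let $A$ be a weak* closed unital subalgebra of a von Neumann algebra $M$. Then $A$ is an F.\ and M.\ Riesz algebra if either
\begin{enumerate}
\item[(a)] $M_\star$ is separable and $A$ has Lumer's property, or
\item[(b)] $(1+p)A+A^*$ is weak* dense in $M$ for every projection $p\in M$.
\end{enumerate}
\end{theorem}

\begin{proof}
Case (a) is contained in Theorem \ref{dich}. Assume (b), suppose that the conclusion fails, and take $B,N,M_1,E$ from Lemma \ref{sep}. Apply Theorem \ref{many} to $B\subset N$, using three disjoint infinite subsets of $\N$ and a free ultrafilter containing each. Lemma \ref{three} then gives a projection $q\in N$ such that $(1+q)B+B^*$ is not weak* dense in $N$. Lift $q$ to a projection $p\in M_1$. Then
$$E\big((1+p)A+A^*\big)\subset(1+q)B+B^*.$$
Since $E$ is normal and onto, the left side is weak* dense in $N$ by (b). This is a contradiction.
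\end{proof}

\begin{corollary}\label{logm}
$A$ is an F.\ and M.\ Riesz algebra if it is logmodular and $M_\star$ is separable. The same holds for arbitrary $M$ if $A$ has factorization and $A+A^*$ is weak* dense.
\end{corollary}

\begin{proof}
We recall from \cite{BL03} why logmodular algebras have Lumer's property. Let $\Psi,\Psi'$ extend $\rho$, let $\xi$ be a unit vector, and let $b=a^*a$ with $a$ invertible in $A$. The Schwarz inequality gives
$$1\leq\|\rho(a)\xi\|^2\,\|\rho(a^{-1})^*\xi\|^2\leq\langle\Psi(b)\xi,\xi\rangle\,\langle\Psi'(b^{-1})\xi,\xi\rangle.$$
By logmodularity the last product is at least $1$ for $b=e^{tx}$ with $x=x^*$ and $t\in\R$. Differentiating at $t=0$ gives $\Psi=\Psi'$.

For the second assertion write $1+p=a^*a$ with $a$ invertible in $A$. Then $(1+p)A+A^*=a^*(A+A^*)$, so (b) holds.
\end{proof}

The theorem of \cite{BL07} concerns functionals which annihilate only an ideal of $A$. That form carries over as well.

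\begin{corollary}\label{ideal}
Let $A$ satisfy {\rm (a)} or {\rm (b)}, and let $J$ be a weak* closed ideal of $A$. If $\mu\in M^\star$ annihilates $J$, then so do $\mu_{\rm n}$ and $\mu_{\rm s}$. Moreover, $\mu_{\rm s}$ annihilates $A$ for every such $\mu$ if and only if $A/J$ is reflexive as a Banach space.
\end{corollary}

\begin{proof}
Since $z\in A^{\perp\perp}$ we have $zJ\subset J^{\perp\perp}$, which gives the first assertion. The dual space $A/J$ is reflexive exactly when all its functionals are weak* continuous, that is, when every $\mu\in J^\perp$ is Henkin. For an F.\ and M.\ Riesz algebra, $\mu$ is Henkin if and only if $\mu_{\rm s}\in A^\perp$.
\end{proof}

A finite maximal subdiagonal algebra has factorization \cite{Ar}, and hence satisfies (b). Take $J$ to be the kernel $A_0$ of the expectation on $A$. Then $A/J$ is the diagonal, a von Neumann algebra, which is reflexive as a Banach space exactly when it is finite dimensional. So \cite[Theorem 3.4]{BL07} and \cite[Theorem 4.1]{Ue} are special cases, with no separability assumption.

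\medskip

{\bf Remark.} Section 2 also yields the F.\ and M.\ Riesz theorem for the subdiagonal algebras of \cite{BL18,BL23}, which need not have factorization. Suppose that $A+A^*$ is weak* dense, and that $\Phi$ is a faithful normal conditional expectation onto ${\mathcal D}\subset A$ which is multiplicative on $A$. Let $J$ be the weak* closure of $I+A_0^{\perp\perp}$, an ideal of $A^{\perp\perp}$. A state $\varphi$ annihilating $J$ is normal on ${\mathcal D}$, and equals $\varphi\circ\Phi$ on $A$. By Lemma \ref{HRl}(ii) it is a pointwise limit of positive normal functionals $\omega$ with $\omega=\omega\circ\Phi$ on $A$, and hence on $M$. So $\varphi=\varphi\circ\Phi$ is normal. Conversely, the functionals $\sigma\circ\Phi$ with $\sigma\in{\mathcal D}_\star^+$ annihilate $J$, and by faithfulness their supports have supremum $z$. Lemma \ref{supp} gives $z\in A^{\perp\perp}$.

\section{The Gleason-Whitney theorem and factorization}

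As in \cite{BL07}, $A$ has the {\em Gleason-Whitney property} (GW) if each weak* continuous functional on $A$ has exactly one norm preserving extension to $M$, and this extension is normal.

\begin{proposition}\label{dense}
If $M_\star$ is separable and $A$ has factorization, then $A+A^*$ is weak* dense in $M$.
\end{proposition}

\begin{proof}
Let $X$ be the weak* closure of $A+A^*$, and let $M$ act on a separable Hilbert space. The set $Y=\{b\in M:1\leq b\leq2\}$ is completely metrizable in the strong topology. For each $b\in Y$ choose $a_b$ invertible in $A$ with $a_b^*a_b=b$. Put $c_b=a_b^{-1}$, which is a contraction. For $b,b'\in Y$ we have
\begin{equation}\label{diff}
c_b^*(b'-b)c_{b'}=(a_{b'}c_b)^*-a_bc_{b'}\in X .
\end{equation}
Let $(U_k)$ be a countable base for the weak* topology of $\Ball(M)$, and let $Y_k=\{b\in Y:c_b\in U_k\}$. The boundary of each closed set $\overline{Y_k}$ is nowhere dense in $Y$. By Baire's theorem we can fix $b\in Y$ lying on none of these boundaries.

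Let $x\in Y-b$, and let $U_k$ contain $c_b$. Then $b$ is interior to $\overline{Y_k}$, so $b+tx\in\overline{Y_k}$ for some $t\in(0,1]$. Take $b_i\in Y_k$ converging strongly to $b+tx$. We may assume that $c_{b_i}$ converges weak* to some $y_k\in\overline{U_k}$. The operators $b_i-b$ are selfadjoint, so $(b_i-b)c_{b_i}\to txy_k$ weak*. By (\ref{diff}), $c_b^*xy_k\in X$. Shrinking $U_k$ to the point $c_b$ gives $c_b^*xc_b\in X$. Since $Y-b$ spans $M$ and $c_b$ is invertible, $X=M$.
\end{proof}

\begin{theorem}\label{GWt}
Let $A$ be a weak* closed unital subalgebra of $M$.
\begin{enumerate}
\item[(i)] If $(1+p)A+A^*$ is weak* dense for every projection $p\in M$, then $A$ has {\rm (GW)}.
\item[(ii)] If $M_\star$ is separable, then $A$ has {\rm (GW)} if and only if it has Lumer's property and $A+A^*$ is weak* dense.
\item[(iii)] If $A$ has factorization, then $A$ has {\rm (GW)} if and only if $A+A^*$ is weak* dense. This is always so when $M_\star$ is separable.
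\end{enumerate}
\end{theorem}

\begin{proof}
We first check that an F.\ and M.\ Riesz algebra with $A+A^*$ weak* dense has (GW); compare \cite{BL07,Ue,BL18}. Let $\mu$ be a norm preserving extension of a weak* continuous functional of norm $1$. Then $\mu_{\rm s}\in A^\perp$, so $\|\mu_{\rm n}\|\geq1=\|\mu_{\rm n}\|+\|\mu_{\rm s}\|$. Hence $\mu$ is normal.

Let $\mu'$ be a second such extension, and choose $a\in\Ball(A)$ with $\mu(a)=1$. Then $\mu(a\,\cdot\,)$ and $\mu'(a\,\cdot\,)$ are normal states which agree on $A$, so they are equal. Write $\mu=\langle\pi(\cdot)\xi,\eta\rangle$ for a $*$-representation $\pi$ and unit vectors $\xi,\eta$. Then $\pi(a)\xi=\eta$ and $\pi(a)^*\eta=\xi$, whence $\mu(x)=\mu(aa^*x)$ for $x\in M$. The same identity holds for $\mu'$, and so $\mu=\mu'$.

Conversely, assume (GW). Applying it to the vector states of a normal representation gives Lumer's property. If a selfadjoint normal functional annihilates $A$, then its positive and negative parts are norm preserving extensions of the same functional on $A$, so it is zero. Thus $A+A^*$ is weak* dense.

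All the assertions now follow from Theorem \ref{main}, Corollary \ref{logm} and Proposition \ref{dense}.
\end{proof}

\begin{corollary}
Let $M_\star$ be separable. If $A$ is logmodular, then $M_\star/A_\perp$ is an $L$-summand in $A^\star$ and is the unique predual of $A$. If $A$ has factorization, then $\Ball(A+A^*)$ is weak* dense in $\Ball(M)$.
\end{corollary}

\begin{proof}
The $L$-projection $\mu\mapsto\mu_{\rm n}$ preserves $A^\perp$. So it induces an $L$-projection of $A^\star=M^\star/A^\perp$ onto $M_\star/A_\perp$. By Pfitzner's theorem \cite{Pf}, a separable Banach space which is an $L$-summand in its bidual is the unique predual of its dual.

For the last statement we argue as in \cite[Section 4]{BL07}. Let $\omega\in M_\star$, and let $\mu$ be a norm preserving extension of $\omega|_{A+A^*}$. Both $A$ and $A^*$ are F.\ and M.\ Riesz algebras, so $\mu_{\rm n}-\omega$ annihilates $A+A^*$. By Proposition \ref{dense}, $\mu_{\rm n}=\omega$. Thus $\|\omega\|\leq\|\mu\|=\|\omega|_{A+A^*}\|$, and the bipolar theorem finishes the proof.
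\end{proof}

\section{Three examples}

We first show that the case $p=0$ of hypothesis (b) is not enough. The function $h$ below is a Girsanov density for an imaginary drift.

\begin{proposition}
There is a weak* closed unital subalgebra $A$ of $L^\infty[0,1]$ such that $A+A^*$ is weak* dense, but $A$ is not an F.\ and M.\ Riesz algebra.
\end{proposition}

\begin{proof}
Realize $M=L^\infty[0,1]$ on the space $\N\times\R^\N$, with coordinates $k,t_1,t_2,\ldots$. Here the point $k$ has mass $2^{-k}$, and $\R^\N$ carries the standard Gaussian product measure $\gamma$. Choose real functions $v_j$ which span a weak* dense subspace of $M$, such that $|v_j|\leq2^{-j}$ and $v_j$ depends only on $k,t_1,\ldots,t_{j-1}$. To do so, list a countable total set of bounded real functions of finitely many coordinates, insert zeros where needed, and rescale.

Put $w_j=t_j+iv_j$. Let $A$ be the weak* closed span of the bounded functions $e_s=\exp(i\sum_js_jw_j)$, where $s$ runs over the finitely supported real sequences. This is a unital algebra. For real $r\neq0$, the function
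$$\frac{\overline{e^{-irw_j}}-e^{irw_j}}{2r}=e^{irt_j}\,\frac{\sinh(rv_j)}{r}$$
lies in $A+A^*$, and it tends to $v_j$ boundedly and pointwise as $r\to0$. So $A+A^*$ is weak* dense.

The functions $h_m=\exp\sum_{j\leq m}(v_j^2/2-iv_jt_j)$ are bounded by $e^{1/6}$, and converge almost everywhere to a function $h$. For real numbers $r,v$ and a standard Gaussian variable $t$,
$${\mathbb E}\exp\big(ir(t+iv)+v^2/2-ivt\big)=e^{-r^2/2}.$$
Fix $k$, integrate $e_sh_m$ in $t_m,\ldots,t_1$ in that order, and let $m\to\infty$. We obtain $\int e_sh\,d\gamma=\exp(-\sum_js_j^2/2)$, which does not depend on $k$. Hence the uniformly bounded normal functionals
$$\nu_k(x)=\int x(k,\cdot)\,h(k,\cdot)\,d\gamma$$
all agree on $A$, and $\nu_k(1)=1$. Let $\nu\in M^\star$ be a weak* cluster point of $(\nu_k)$. It vanishes on functions supported on finitely many values of $k$, so it is singular. Then $\nu_1-\nu$ annihilates $A$, but its normal part $\nu_1$ does not.
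\end{proof}

Next we show that separability is needed in (a), and hence, by Corollary \ref{logm}, in Proposition \ref{dense}. The transfinite scheme is modeled on Cole's extensions of uniform algebras.

\begin{proposition}
There are a commutative von Neumann algebra $M$ with a faithful normal state, and a weak* closed unital subalgebra $A$ with factorization, such that $A$ is not an F.\ and M.\ Riesz algebra.
\end{proposition}

\begin{proof}
For $\alpha\leq\omega_1$ we construct increasing commutative von Neumann algebras $N_\alpha$ with compatible faithful normal states, and increasing unital subalgebras $B_\alpha\subset N_\alpha$. Start with $B_0=\C1\subset N_0=L^\infty[0,1]$.

Given $B_\alpha\subset N_\alpha$, let $G$ be the multiplicative group of positive invertible elements of $N_\alpha$, viewed as a discrete group. Let $(\lambda_b)_{b\in G}$ be the canonical unitaries of its group von Neumann algebra $L(G)$. Put
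$$N_{\alpha+1}=N_\alpha\,\bar\otimes\,L(G),\qquad B_{\alpha+1}={\rm span}\{ab\otimes\lambda_b:a\in B_\alpha,\ b\in G\},$$
using the product with the canonical trace of $L(G)$. The state preserving expectation onto $N_\alpha$ maps $B_{\alpha+1}$ onto $B_\alpha$. For $b\in G$, the element $b\otimes\lambda_b$ is invertible in $B_{\alpha+1}$ and has modulus $b$. At a limit ordinal take the union of the earlier $B_\alpha$, and the von Neumann algebra generated by the earlier $N_\alpha$ in the GNS representation of the common state.

Let $M=N_{\omega_1}$, with state $\tau$, and let $A$ be the weak* closure of $B_{\omega_1}$. Each element of $M$ is the $L^2$-limit of a sequence from $\bigcup_{\alpha<\omega_1}N_\alpha$, and therefore lies in one of these $N_\alpha$. So $A$ has factorization. By induction, the expectation $E:M\to N_0$ maps $A$ onto $\C1$. If $\varphi$ is a singular state of $N_0$, then $\varphi\circ E$ agrees with $\tau$ on $A$ but is not normal. Now apply Lemma \ref{crit}.
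\end{proof}

The last example satisfies (a), and so is an F.\ and M.\ Riesz algebra, but it is not subdiagonal for any expectation. It also shows that logmodularity cannot replace factorization in Proposition \ref{dense}.

\begin{proposition}
There is a weak* closed logmodular subalgebra $A$ of $L^\infty[0,1]$ such that $A+A^*$ is not weak* dense.
\end{proposition}

\begin{proof}
Let $T$ be an irrational rotation of the circle $Y$, and let $\Omega$ be the strip $|\im\zeta|<1$. Put
$$M=\{F\in L^\infty(Y\times\partial\Omega):F(Ty,\zeta)=F(y,\zeta+1)\}\cong L^\infty[0,1].$$
Let $A$ consist of the $F\in M$ such that $F(y,\cdot)$ is the boundary function of an element of $H^\infty(\Omega)$ for almost every $y$. For $F\in A$, the analytic function $\int_YF(y,\cdot)\,dy$ has period $1$. By Cauchy's theorem, the nonzero selfadjoint normal functional
$$F\mapsto\int_Y\int_0^1\big(F(y,t+i)-F(y,t-i)\big)\,dt\,dy$$
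annihilates $A$. So $A+A^*$ is not weak* dense.

Let $u\in M$ be real and let $\eps>0$. Let $f(y,\cdot)$ be the analytic function on $\Omega$, real at $0$, whose real part is the bounded harmonic extension of $u(y,\cdot)$. Then $f(Ty,\zeta)-f(y,\zeta+1)=ic(y)$ for a real measurable function $c$. Choose an arc of $Y$ all of whose return times exceed $\pi/\eps$, and cut each orbit into segments at its visits to the arc. On a segment of length $r$ put $c_0=\beta/r$, where $\beta\in(-\pi,\pi]$ is the sum of $c$ over the segment modulo $2\pi$. Then $|c_0|\leq\eps$. Partial sums along the segments give a real measurable function $d$ with $c-c_0\equiv d\circ T-d$ modulo $2\pi$. Replacing $f$ by $f-id$, we may assume that $c\equiv c_0$ modulo $2\pi$.

Let $G(\zeta)=\pi^{-1/2}\int_{-\infty}^\zeta e^{-w^2}dw$, and put
$$g(y,\zeta)=\sum_{m\in\Z}c_0(T^my)\big(G(\zeta-m)-1_{\{m<0\}}\big).$$
The series converges locally uniformly in $\zeta$, and $g(Ty,\zeta)-g(y,\zeta+1)=-c_0(y)$. On $\Omega$ we have $|\im G(\zeta)|\leq2e^{-(\re\zeta)^2}$, so $|\im g|\leq C\eps$ for an absolute constant $C$. Thus $a=\exp(f+ig)$ is an invertible element of $A$ with $\|\log|a|-u\|_\infty\leq C\eps$. Hence $A$ is logmodular.
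\end{proof}

\end{document}
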